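# Graph Series: Asymptotics and Obstructions to Modularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Jennings-Shaffer, and Milas asked whether the graph series of a simple graph with at least one edge can be a modular form. We show that the answer is negative for almost all graphs. For every bipartite graph we determine the growth of the series up to logarithmic factors and, when these are absent, its leading coefficient at every root of unity. For forests we prove congruences between these coefficients. They exclude all modular product formulas and reduce modularity to one explicit exceptional case. The question for all graphs remains open.

## 1. Introduction and statement of results

The Rogers–Ramanujan identities show that a $q$-hypergeometric series can be modular, and Nahm's problem asks when this happens [Za]. We study this problem for the series attached to graphs. Let $\Gamma=(V,E)$ be a simple graph on $r$ vertices, and put $Q(\mathbf n):=\sum_{vw\in E}n_vn_w$ and $|\mathbf n|:=\sum_v n_v$. The *graph series*

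$$H_\Gamma(q):=\sum_{\mathbf n\in\mathbb N_0^V}\frac{q^{Q(\mathbf n)+|\mathbf n|}}{\prod_{v}(q)_{n_v}},\qquad (x)_n=(x;q)_n:=\prod_{j=0}^{n-1}(1-xq^j),$$

is the Hilbert series of the arc algebra of $\mathbb C[x_v:v\in V]/(x_vx_w:vw\in E)$ (see [BJM, Li]). We call $H_\Gamma$ *modular* if, for some $a\in\mathbb Q$, the function $q^aH_\Gamma(q)$ with $q=e^{2\pi i\tau}$ is a weakly holomorphic modular form. We allow any weight in $\frac12\mathbb Z$, any subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$, and any multiplier of finite order.

Bringmann, Jennings-Shaffer, and Milas [BJM] evaluated $H_\Gamma$ for several small graphs and found mixed mock and quantum modular forms. They asked whether a graph with at least one edge can have a modular series. Milas [Mi] later evaluated infinite families in terms of multiple $q$-zeta values. These results rest on explicit summations, which are not available in general. The asymptotic theory of Nahm sums [GZ, VZ, Za] does not apply directly either, because $Q$ is indefinite.

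Our first result answers the question for almost all graphs.

**Theorem 1.1.** *As $r\to\infty$, all but a proportion $o(1)$ of the graphs on $\{1,\dots,r\}$ have the following property. As $t\to0^+$,*

$$\log H_\Gamma(e^{-t})=\frac{c_{-1}}t+c_0+c_1t+c_2t^2+O_\Gamma(t^3),$$

*where $c_{-1}=(1+o(1))(\log r)^2$ and $c_2=(1+o(1))\frac{(\log r)^2}{192}$. In particular, $H_\Gamma$ is not modular.*

Most examples in [BJM] are bipartite, and these behave differently. Let $\alpha$ be the independence number of $\Gamma$ and put

$$F_\Gamma(q):=(q)_\infty^\alpha H_\Gamma(q).$$

A *frame* is a set $X\subset V$ whose induced subgraph has $\alpha$ components, each a vertex or an edge. We write $I=I(X)$ for its edges, $S=S(X)$ for its isolated vertices, and $T=T(X):=V\setminus X$. Let $W=W(X)$ consist of the vertices of $T$ with exactly one neighbor in $S$. Let $k$ be the maximum of $|I(X)|$, and call $X$ *optimal* if $|I(X)|=k$.

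Vectors indexed by a subset of $V$ are extended by zero. With $\sigma_v(\mathbf n):=\sum_{vw\in E}n_w$ and $B(a,b):=\frac{a!\,b!}{(a+b+1)!}$, define

$$C(\Gamma):=\sum_{X\text{ optimal}}\ \sum_{\mathbf n\in\mathbb N_0^{W}}\ \prod_{vw\in I}B\big(\sigma_v(\mathbf n),\sigma_w(\mathbf n)\big)\in[1,\infty].$$

**Theorem 1.2.** *Let $\Gamma$ be bipartite, let $\zeta$ be a root of unity of order $m$, and let $t\to0^+$.*

1. *We have $F_\Gamma(\zeta e^{-t})\ll t^{-k}|\log t|^r$ and $t^kF_\Gamma(e^{-t})\to C(\Gamma)$.*
2. *If $C(\Gamma)<\infty$, then $c(\zeta):=\lim(mt)^kF_\Gamma(\zeta e^{-t})$ exists. It is a $\mathbb Z[\zeta]$-linear combination, given in (3.4), of finitely many real numbers independent of $\zeta$.*
3. *If $\Gamma$ has an edge and $H_\Gamma$ is modular, then $k\geq1$, $C(\Gamma)<\infty$, and the weight is $k-\frac\alpha2$.*

For $E_6$ we get $k=2$ and $C=\frac{\pi^2}6$, in agreement with [BJM, Section 8.2]. For forests, the numbers $c(\zeta)$ satisfy congruences that give much more.

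**Theorem 1.3.** *Let $\Gamma$ be a forest with at least one edge, and suppose that $q^aH_\Gamma(q)$ is a modular form. Then $a=-\frac\alpha{24}$, the number $k$ is a positive multiple of $4$, and*

$$c(\zeta)=(2\pi)^k\quad\text{for every root of unity }\zeta.$$

*In particular, $H_\Gamma$ then has a zero in the unit disc. Hence no forest with an edge has a graph series that is, up to a power of $q$, an eta-quotient or a modular product of Rogers–Ramanujan type.*

We expect that no forest meets these conditions, but we do not prove this.

**Corollary 1.4.** *Let $\Gamma$ have at least one edge. Then $H_\Gamma$ is not modular in the following cases:*

1. *$\Gamma$ is a tree with at most four leaves, for instance a finite or affine Dynkin tree;*
2. *$\Gamma$ is bipartite, and is regular or has a unique maximum independent set.*

*Moreover, $H_\Gamma$ is not modular for almost all trees.*

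This covers the four families listed at the end of [BJM]: stars, the graphs $T_2$ and $\mathtt H$, and the $4$-cycle.

Using the coefficient of $t^2$ as an obstruction goes back to [VZ, Za]; see [JU] for recent applications to individual series. Here we estimate that coefficient as the number of summation variables tends to infinity. The idea of comparing expansions at roots of unity whose orders differ by a prime comes from the Habiro ring [Ha] and its generalizations [GSWZ, GW]. We prove directly the congruences that we need.

Section 2 collects preliminaries. Sections 3 and 4 treat bipartite graphs and forests. Section 5, which is independent of these two, proves Theorem 1.1. Section 6 states what remains open.

## 2. Preliminaries

### 2.1. $q$-series results

Euler's identity and [BJM, Lemma 4.1] give, for $a,b\in\mathbb N_0$,

$$\sum_{n\ge0}\frac{q^{(a+1)n}}{(q)_n}=\frac{(q)_a}{(q)_\infty},\qquad
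\sum_{n,n'\ge0}\frac{q^{nn'+(a+1)n+(b+1)n'}}{(q)_n(q)_{n'}}=\frac{(q)_a(q)_b}{(q)_\infty(q)_{a+b+1}}.\tag{2.1}$$

The function $\varphi(u):=-\int_0^u\log(1-e^{-s})\,ds$ is increasing and concave, with $\varphi(\infty)=\frac{\pi^2}6$. Maximizing in $u'$ and using the reflection formula for the dilogarithm gives

$$\varphi(u)+\varphi(u')-uu'\le\tfrac{\pi^2}6.\tag{2.2}$$

**Lemma 2.1.** *Let $\zeta$ have order $m$, and put $q=\zeta e^{-t}$ and $\tilde q=e^{-m^2t}$. Uniformly for $0<t\le\frac12$ and $0\le n\le\infty$,*

$$|(q)_n|\asymp(\tilde q;\tilde q)_{\lfloor n/m\rfloor},\qquad \log|(q)_n|=-\frac{\varphi(mtn)}{m^2t}+O(|\log t|).$$

*For fixed $n=m\nu+x$ with $0\le x<m$, we have $(q)_n\sim(m^2t)^\nu\,\nu!\,(\zeta;\zeta)_x$ as $t\to0^+$.*

*Proof.* We have $\prod_{s=0}^{m-1}(1-\zeta^{-s}e^{-tmj})=1-\tilde q^{\,j}$. The factors with $s\neq0$ are bounded away from zero, so

$$\prod_{s=0}^{m-1}|1-q^{mj-s}|=(1-\tilde q^{\,j})\exp\big(O(te^{-tmj})\big).$$

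The errors have bounded sum over $j$, which gives the first claim. The second follows by comparing a monotone sum with an integral. The last follows from $(\zeta;\zeta)_{m-1}=m$. ∎

Put $\Phi(\mathbf u):=\sum_v\varphi(u_v)-Q(\mathbf u)$. By the lemma, the $\mathbf n$-th term of $H_\Gamma(\zeta e^{-t})$ has absolute value

$$t^{O(1)}e^{-t|\mathbf n|}\exp\Big(\frac{\Phi(mt\mathbf n)}{m^2t}\Big).\tag{2.3}$$

### 2.2. Modularity results

If $q^aH_\Gamma$ is modular of weight $\kappa$, then its expansion at the cusp $0$ gives constants $A_0,A_1$ and $\varepsilon>0$ with

$$\log H_\Gamma(e^{-t})=\frac{A_0}t-\kappa\log t+A_1+at+O(e^{-\varepsilon/t}).\tag{2.4}$$

We use the theorem of Calegari, Dimitrov, and Tang [CDT]: a modular form of integral weight on a finite index subgroup, with integral Fourier coefficients, is modular on a congruence subgroup.

Let $f$ be a holomorphic modular form of weight $k$ on the principal congruence subgroup of level $N_0$. For coprime integers $x$ and $m>0$,

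$$f\Big(\frac xm+\frac{it}{2\pi}\Big)=\Big(\frac{2\pi i}{mt}\Big)^k\big(f_{x,m}+o(1)\big).\tag{2.5}$$

Here $f_{x,m}$ is the constant term of $f|_kg$, where $g\in\mathrm{SL}_2(\mathbb Z)$ has first column $(x,m)^T$. It depends only on $(x,m)$ modulo $N_0$.

## 3. Bipartite graphs and the proof of Theorem 1.2

Fix a maximum matching $M$. By König's theorem, a maximum independent set contains every unmatched vertex and one end of each edge of $M$. It follows that $X$ is a frame if and only if it contains all unmatched vertices, meets every edge of $M$, and spans no edge outside $M$. In particular, each vertex of $T$ is matched to a vertex of $S$.

### 3.1. The contribution of a frame

Summing over the variables in a frame $X$ by (2.1) gives $F_\Gamma=\sum_{\mathbf n\in\mathbb N_0^T}f_X(\mathbf n)$, where

$$f_X(\mathbf n):=q^{Q(\mathbf n)+|\mathbf n|}P_{\mathbf n}(q)\prod_{vw\in I}\frac{(q)_{\sigma_v}(q)_{\sigma_w}}{(q)_{\sigma_v+\sigma_w+1}},\qquad
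P_{\mathbf n}(q):=\prod_{s\in S}\big(q^{n_{s'}+1}\big)_{\sigma_s-n_{s'}}.\tag{3.1}$$

Here $s'$ is the partner of $s$, and $n_{s'}:=0$ if $s$ is unmatched. The lengths $\sigma_s-n_{s'}$ involve exactly the variables $n_j$ with $j\in T\setminus W$. If those are fixed, then $P_{\mathbf n}$ is a product of polynomials in the individual $q^{n_w}$, $w\in W$. Moreover,

$$(q)_{n_j}\text{ divides }P_{\mathbf n}(q)\text{ in }\mathbb Z[q]\quad\text{for }j\in T\setminus W.\tag{3.2}$$

Let $q=\zeta e^{-t}$, and let $a,b$ have residues $x,y\in[0,m)$ modulo $m$. Lemma 2.1 gives

$$mt\,\frac{(q)_a(q)_b}{(q)_{a+b+1}}\longrightarrow\beta_\zeta(x,y)\,B\big(\lfloor \tfrac am\rfloor,\lfloor\tfrac bm\rfloor\big),$$

where $\beta_\zeta(x,y)=0$ for $x+y<m-1$, and otherwise

$$\beta_\zeta(x,y):=\frac{(\zeta;\zeta)_x(\zeta;\zeta)_y}{m\,(\zeta;\zeta)_{x+y+1-m}}=(-1)^i\zeta^{\frac{i(i+1)}2}\begin{bmatrix}y\\ i\end{bmatrix}_\zeta,\qquad i:=m-1-x.\tag{3.3}$$

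Thus $\beta_\zeta$ is symmetric and takes values in $\mathbb Z[\zeta]$. We extend it $m$-periodically.

Suppose that $C(\Gamma)<\infty$ and that $X$ is optimal. Let $\boldsymbol\gamma$ assign an integer $0\le\gamma_v\le r$ to each end $v$ of an edge of $I$. Define

$$\Omega_{X,\boldsymbol\gamma}:=\sum_{\boldsymbol\nu\in\mathbb N_0^W}\prod_{vw\in I}B\big(\sigma_v(\boldsymbol\nu)+\gamma_v,\ \sigma_w(\boldsymbol\nu)+\gamma_w\big)\le C(\Gamma),$$

$$s_{X,\boldsymbol\gamma}(\zeta):=\sum_{\substack{\mathbf n\in\{0,\dots,m-1\}^T\\ \lfloor\sigma_v(\mathbf n)/m\rfloor=\gamma_v\text{ for all ends }v}}\zeta^{Q(\mathbf n)+|\mathbf n|}P_{\mathbf n}(\zeta)\prod_{vw\in I}\beta_\zeta\big(\sigma_v(\mathbf n),\sigma_w(\mathbf n)\big).$$

Take the termwise limit of $(mt)^kf_X$ and sum over all optimal $X$. By (3.2), only terms with $n_j<m$ for all $j\in T\setminus W$ survive. Splitting the variables in $W$ into residue classes, we obtain an absolutely convergent sum equal to the right-hand side of

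$$c(\zeta)=\sum_{X\text{ optimal}}\sum_{\boldsymbol\gamma}\Omega_{X,\boldsymbol\gamma}\,s_{X,\boldsymbol\gamma}(\zeta).\tag{3.4}$$

We now show that these termwise limits account for the whole series.

### 3.2. Proof of Theorem 1.2

*Step 1: localization.* Fix $0<\delta<1$ with $2\varphi(\delta)<\frac{\pi^2}6$. For $\mathbf n\in\mathbb N_0^V$ put $\mathbf u=mt\mathbf n$ and $Y(\mathbf n):=\{v:u_v>\delta\}$. We have

$$\frac{\alpha\pi^2}6-\Phi(\mathbf u)=\sum_{v\text{ unmatched}}\Big(\frac{\pi^2}6-\varphi(u_v)\Big)+\sum_{vw\in M}\Big(\frac{\pi^2}6-\varphi(u_v)-\varphi(u_w)+u_vu_w\Big)+\sum_{vw\in E\setminus M}u_vu_w.$$

All terms are nonnegative by (2.2). If $Y(\mathbf n)$ is not a frame, one of them is bounded below by a positive constant. By (2.3), the absolute values of the corresponding terms of $F_\Gamma$ have exponentially small sum.

For a frame $Y$, let $\psi_Y(\mathbf n)$ be the indicator of the conditions $u_j\le\delta$ on $T(Y)$ and $u_v>\delta$ at the ends of $I(Y)$. If $Y(\mathbf n)$ is a frame, then $\psi_Y(\mathbf n)=1$ exactly for $Y=Y(\mathbf n)$.

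Fix $R$. For optimal $X$, let $\chi_X(\mathbf n)$ be the indicator of the condition $n_j\le R$ on $T(X)$, and put $F_{X,R}:=\sum_{\mathbf n\in\mathbb N_0^{T(X)}}\chi_X(\mathbf n)f_X(\mathbf n)$. For small $t$, the equality $\chi_X(\mathbf n)=1$ implies $Y(\mathbf n)\subset X$. So, up to an exponentially small error, $F_\Gamma-\sum_XF_{X,R}$ is obtained by inserting the weight

$$\sum_Y\psi_Y\,\omega_Y,\qquad \omega_Y:=1-\sum_{X\supset Y\text{ optimal}}\chi_X,$$

into the series for $F_\Gamma$.

*Step 2: the term belonging to $Y$.* The weight $\psi_Y\omega_Y$ does not involve the variables in $S(Y)$. We sum over them exactly, which produces the polynomial $P_{\mathbf n}$ of the frame $Y$. On the support of $\psi_Y$, Lemma 2.1 bounds each of its factors $(q^{x+1})_d$ by $O\big((1-e^{-r})^{d/m}\big)$.

For $vw\in I(Y)$, the edges from $v$ and $w$ to $T(Y)$ contribute at most $e^{-\delta(\sigma_v+\sigma_w)/m}$, where $\sigma_v,\sigma_w$ are formed from the variables in $T(Y)$. The remaining sum satisfies

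$$\sum_{n,n'>\delta/(mt)}\left|\frac{(q)_\infty\, q^{nn'+n+n'}}{(q)_n(q)_{n'}}\right|\ll\frac1t.$$

Indeed, the terms with $m^2t^2nn'\ge\frac{\pi^2}3$ are exponentially small in total. In the others $tn$ and $tn'$ are bounded, so Lemma 2.1 compares them with the terms of the second sum in (2.1), taken in base $\tilde q$ with $a=b=0$. This gives $O(1/(1-\tilde q))$.

Let $U$ be the set of $j\in T(Y)$ whose only neighbor in $Y$ is the partner of $j$. We have shown that, for some fixed $\theta<1$, the term belonging to $Y$ is

$$\ll t^{-|I(Y)|}\sum_{\mathbf n\in[0,1/t]^{T(Y)}}|\omega_Y(\mathbf n)|\;\theta^{\sum_{j\notin U}n_j}\,e^{-tQ(\mathbf n)}.\tag{3.5}$$

The frames containing $Y$ are the sets $Y\cup J$ with $J\subset U$ independent. Choose $J$ of maximum size and put $K:=U\setminus J$. Then $|I(Y)|+|J|\le k$. Summing over the variables in $J$ produces a factor

$$\ll t^{-|J|}\prod_{j\in J}\frac1{1+\sigma_j(\mathbf n|_K)}.\tag{3.6}$$

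By König's theorem, $K$ can be matched into $J$. Hence (3.5) is $O(t^{-|I(Y)|-|J|}|\log t|^{|K|})$.

The same argument with $\omega_Y$ replaced by $1$ proves the upper bound in (1). If $C(\Gamma)=\infty$, then $t^kF_\Gamma(e^{-t})\to\infty$, because $F_\Gamma\ge F_{X,R}$ for $0<q<1$.

*Step 3: the case $C(\Gamma)<\infty$.* Only those $Y$ with $|I(Y)|+|J|=k$ matter. For these, $X:=Y\cup J$ is optimal and $K\subset W(X)$. Restricting the sum that defines $C(\Gamma)$ to this $X$ and to vectors supported on $K$ gives

$$\sum_{\mathbf n\in\mathbb N_0^K}\prod_{j\in J}\frac1{1+\sigma_j(\mathbf n)}\le C(\Gamma)<\infty.\tag{3.7}$$

This forces $J$ to be unique. For another choice $J'$, the nonempty set $K':=J'\setminus J$ would have at most $|K'|$ neighbors in $J$. The sum in (3.7) would then be at least $\sum_{\mathbf n\in\mathbb N_0^{K'}}(1+|\mathbf n|)^{-|K'|}=\infty$.

Thus $\omega_Y=1-\chi_X$. By (3.6) and (3.7), the expression (3.5) is at most $t^{-k}$ times the tail of a convergent series that does not depend on $t$. Letting $t\to0^+$ and then $R\to\infty$ proves (3.4). This gives (2), and the case $\zeta=1$ completes (1).

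*Step 4: modularity.* Let $q^aH_\Gamma$ be modular, and put

$$f:=\eta^\alpha q^aH_\Gamma=q^bF_\Gamma,\qquad b:=a+\tfrac\alpha{24},\tag{3.8}$$

where $\eta=q^{1/24}(q)_\infty$. Comparing (1) with (2.4) shows that $f$ has weight $k$ and that $C(\Gamma)<\infty$. By (1), $f$ grows polynomially at every rational point, so it is holomorphic at all cusps. If $k=0$, then $f$ is constant. This is impossible, since $F_\Gamma=1+(r-\alpha)q+\cdots$ and $r>\alpha$. ∎

## 4. Forests and the proof of Theorem 1.3

### 4.1. Congruences

Fix $N\in\mathbb N$ and put $\mathcal R:=\mathbb Z[q]/(q^N-1)$. We consider roots of unity $\zeta=\xi\omega$, where $\xi^N=1$ and $\omega$ has prime order $\ell\nmid N$. Then $m=\ell\operatorname{ord}(\xi)$. Congruences are modulo $1-\omega$, and are asserted for all sufficiently large $\ell$, uniformly in the other variables.

**Proposition 4.1.** *Let $\Gamma$ be a forest. For all $X$, $\boldsymbol\gamma$, and $N$, there exists $\kappa\in\mathcal R$ such that $s_{X,\boldsymbol\gamma}(\xi\omega)\equiv\kappa(\xi)$.*

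The point is that $\kappa$ does not depend on $\ell$. To prove this, we find a class of functions that is preserved when we sum along a tree.

Let $\mathsf T$ be the shift operator on functions $G:\mathbb Z\to\mathcal R$. Call $G$ *smooth* if it is annihilated by a power of $\prod_{j=1}^N(1-q^j\mathsf T)$. Equivalently, for every $\xi$, the function $x\mapsto G(x)(\xi)$ is polynomial on each residue class modulo $\operatorname{ord}(\xi)$.

Smooth functions form a ring that is stable under translation and reflection. It contains $q^{jx}$ for $j\in\mathbb Z$, and also $\left[{x\atop i}\right]_q$, which is annihilated by $\prod_{j=0}^i(\mathsf T-q^j)$. For large $\ell$, the reduction of $G(x)(\xi)$ modulo $\ell$ is $m$-periodic. Its sum over a period is zero, because $\sum_{x\bmod\ell}x^j\equiv0\pmod\ell$ for $0\le j<\ell-1$.

Let $\delta_v$ be the indicator of the class of $v$ modulo $m$. A family of functions $g=g_\zeta:\{0,\dots,m-1\}\to\mathbb Z[\zeta]$ is *tame* if

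$$g(x)\equiv G(x)(\xi)+\sum_{v\in\mathbb Z}\kappa_v(\xi)\,\delta_v(x)$$

for a smooth $G$ and finitely many nonzero $\kappa_v\in\mathcal R$, all independent of $\zeta$. In this case

$$\sum_xg(x)\equiv\sum_v\kappa_v(\xi).\tag{4.1}$$

**Lemma 4.2.** *If $g$ and $g'$ are tame, then so are the following functions of $y$. All variables range over $\{0,\dots,m-1\}$.*

1. $g(y)g'(y)$ *and* $g(m-1-y)$;
2. $\sum_x\zeta^{xy}g(x)$;
3. $\sum_x\beta_\zeta(x,y)g(x)$;
4. $\sum_{x+x'=y+\epsilon m}g(x)g'(x')$*, for each* $\epsilon\in\{0,1\}$.

*Proof.* Part (1) is clear. In (2), the smooth part of $g$ contributes zero, and $\delta_v$ contributes the smooth function $q^{vy}$.

For (3) we use (3.3). If $v=-1-i<0$, then $\delta_v$ contributes the smooth function $(-1)^iq^{i(i+1)/2}\left[{y\atop i}\right]_q$. If $v\ge0$, then by symmetry $\delta_v$ contributes

$$\sum_{i=0}^v(-1)^iq^{\frac{i(i+1)}2}\begin{bmatrix}v\\ i\end{bmatrix}_q\delta_{-1-i}(y).$$

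Put $\widetilde G(x):=G(-1-x)$. By the $q$-binomial theorem, the smooth part contributes

$$\sum_{i=0}^y(-1)^iq^{\frac{i(i+1)}2}\begin{bmatrix}y\\ i\end{bmatrix}_q\widetilde G(i)=\Big(\prod_{j=1}^y(1-q^j\mathsf T)\,\widetilde G\Big)(0).$$

This element of $\mathcal R$ is independent of $\ell$ and vanishes for all large $y$.

In (4), first let $g=\delta_v$. The result is a cyclic translate of $g'$ times the indicator that a carry does, or does not, occur. For $v\ge0$, a carry occurs exactly if $y<v$. For $v<0$, it fails to occur exactly if $y\ge m+v$. These indicators and their complements are tame.

It remains to treat two smooth functions. For $\epsilon=0$ we get their ordinary convolution. Its generating function is a proper rational function with denominator a power of $\prod_{j=1}^N(1-q^jz)$. The extreme coefficients of this denominator are units, so the convolution extends to a smooth function on $\mathbb Z$. The results for $\epsilon=0$ and $\epsilon=1$ add up to a sum over a full period, which is congruent to zero. ∎

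*Proof of Proposition 4.1.* By (3.2), a term of $s_{X,\boldsymbol\gamma}$ is congruent to zero unless $n_j<N$ for all $j\in T\setminus W$. We may therefore fix these variables.

For each end $v$ of an edge of $I$, introduce a variable $x_v\in\{0,\dots,m-1\}$. The summand is then a product of the following factors:

- a tame function of $n_w$ for each $w\in W$;
- $\zeta^{n_wn_{w'}}$ for each edge $ww'$ inside $W$;
- $\beta_\zeta(x_v,x_{v'})$ for each $vv'\in I$;
- the indicator of $\sigma_v(\mathbf n)=x_v+\gamma_vm$ for each end $v$.

Break each factor of the last kind into a chain of additions $x+x'=y+\epsilon m$, and sum over the finitely many admissible choices of carries $\epsilon$. The fixed summands are encoded by functions $\delta_v$.

Since $\Gamma$ is a forest, so is the incidence graph between variables and factors. We sum out the variables starting at its leaves. Each step is an operation from Lemma 4.2. An addition can be traversed in any direction, because $x+x'=y+\epsilon m$ is equivalent to $(m-1-y)+x'=(m-1-x)+\epsilon m$. At the last variable of each component we apply (4.1). ∎

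### 4.2. Rigidity

The next lemma is an elementary variant of Habiro's uniqueness theorems [Ha].

**Lemma 4.3.** *Let $h$ be a function on the roots of unity. Suppose that, for every $N$, it agrees on the $N$-th roots of unity with a polynomial whose coefficients are algebraic integers. If there is an $N_0$ such that $h(\xi)=0$ whenever $N_0\mid\operatorname{ord}(\xi)$, then $h=0$.*

*Proof.* Write $N_0=p^eN_1$ with $p$ prime, $e\ge1$, and $p\nmid N_1$. By induction, it suffices to show that $h(\xi)=0$ whenever $N_1\mid\operatorname{ord}(\xi)$. We may write $\xi=\xi_0\xi_1$, where $\xi_0$ has order prime to $p$ and $\xi_1^{p^{e-1}}=1$.

For $j\geq e$, let $\kappa$ represent $h$ on the roots of unity of order dividing $p^j\operatorname{ord}(\xi_0)$. Then $\kappa(\xi_0z)$ is divisible by the monic polynomial $(z^{p^j}-1)/(z^{p^{e-1}}-1)$, whose value at $\xi_1$ is $p^{j-e+1}$. Thus $h(\xi)$ is divisible by every power of $p$, and so it is zero. ∎

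*Proof of Theorem 1.3.* By Section 3 and [CDT], the function $f=q^bF_\Gamma$ in (3.8) is a holomorphic modular form of weight $k\geq1$ and some level $N_0$. We have $b\ge0$ and $bN_0\in\mathbb Z$. By (2.5),

$$c\big(e^{2\pi ix/m}\big)=e^{-2\pi ibx/m}(2\pi i)^kf_{x,m}.\tag{4.2}$$

Put $c_\infty:=(2\pi i)^k$ if $b=0$, and $c_\infty:=0$ if $b>0$.

Let $\xi=e^{2\pi ix/d}$ have order $d$. For a large prime $\ell$ take $\omega=e^{2\pi iN_0/\ell}$, so that $\xi\omega$ corresponds to the reduced fraction $\frac{x\ell+dN_0}{d\ell}$. Formula (4.2) gives

$$c(\xi\omega)=e^{-2\pi ibN_0/\ell}\,c(\xi)\quad\text{if }\ell\equiv1\ (\mathrm{mod}\ N_0),\tag{4.3}$$

$$c(\xi\omega)=c_\infty\quad\text{if }N_0\mid d\text{ and }x\ell\equiv1\ (\mathrm{mod}\ N_0).\tag{4.4}$$

In each case Dirichlet's theorem supplies infinitely many $\ell$.

Let $\lambda:\mathbb C\to\overline{\mathbb Q}$ be any $\overline{\mathbb Q}$-linear map. Scale it so that $\lambda(c_\infty)$ and the finitely many $\lambda(\Omega_{X,\boldsymbol\gamma})$ are algebraic integers. By (3.4), all $\lambda(c(\zeta))$ are then algebraic integers. By Proposition 4.1, for each $N$ there is a polynomial $\kappa_N$ with algebraic integer coefficients such that

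$$\lambda(c(\xi\omega))\equiv\kappa_N(\xi)\pmod{1-\omega}\qquad(\xi^N=1,\ \ell\text{ large}).$$

A nonzero algebraic integer is divisible by $1-\omega$ for only finitely many $\ell$. Hence (4.3) gives $\lambda(c(\xi))=\kappa_N(\xi)$, and (4.4) gives $\kappa_N(\xi)=\lambda(c_\infty)$ if $N_0\mid d$. Lemma 4.3 now shows that $\lambda(c(\xi))=\lambda(c_\infty)$ for all $\xi$. As $\lambda$ was arbitrary, $c(\xi)=c_\infty$.

Since $c(1)=C(\Gamma)>0$, it follows that $b=0$, $4\mid k$, and $c_\infty=(2\pi)^k$. By (4.2), $f$ vanishes at no cusp. Its weight is positive, so the valence formula gives a zero in the upper half-plane. ∎

*Proof of Corollary 1.4.* (1) A single edge has $k=1$. For any other tree, contract the edges of an optimal frame $X$. The $\alpha$ components of $X$ become an independent set in a tree with $\alpha+|T|\le2\alpha-k$ vertices. Their degrees are positive and sum to at most $2\alpha-k-1$, so at least $k+1$ of them have degree one. Each of these contains a leaf of $\Gamma$. Hence $k\le3$, and Theorem 1.3 applies.

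(2) If $k\geq1$, then some vertex has exactly one neighbor in some maximum independent set, and exchanging the two gives another such set. This cannot happen if the maximum independent set is unique. Nor can it happen in a regular bipartite graph of degree at least two, where the complement of a maximum independent set is independent. In these cases $k=0$, and Theorem 1.2 (3) applies. In degree one, $\Gamma$ is a forest with $C(\Gamma)=1\ne(2\pi)^k$.

Finally, Schwenk [Sc] proved that almost all (unlabelled) trees contain any given rooted tree as a limb. Take the limb whose root carries two leaves and a path $v_1v_2v_3v_4$. No frame contains the root, so some optimal frame meets this path in $\{v_1,v_2,v_4\}$. Then $v_3\in W$ and $C(\Gamma)\ge\sum_{n\geq0}B(n,0)=\infty$. Theorem 1.2 (3) applies again. ∎

## 5. Random graphs and the proof of Theorem 1.1

Put $L:=\log r$. Let $A$ be the adjacency matrix and $\mathbf J$ the all-ones matrix. Almost all graphs have the following properties, with absolute implied constants.

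- **(G1)** The operator norm of $A-\frac12\mathbf J$ is at most $3\sqrt r$.
- **(G2)** If $Z'\subset Z\subset V$ and $|Z|\le\frac L2$, then $2^{-|Z|}r(1+O(r^{-1/4}))$ vertices have $Z'$ as their set of neighbors in $Z$.
- **(G3)** If $|Y|,|Z|\le s$, then $\mathbf 1_Y^T(A-\frac12\mathbf J)\mathbf 1_Z=O(s^{3/2}L^{1/2})$.

Property (G1) follows from [FK]. The other two follow from the Chernoff–Hoeffding bounds and a union bound. Note that (G3) gives $\alpha=O(L)$. From now on $\Gamma$ satisfies (G1)–(G3) and $r$ is large.

### 5.1. The maximum of $\Phi$

With the convention $0\cdot\infty=0$, the function $\Phi$ is upper semicontinuous on $[0,\infty]^V$. It is not concave, so locating its maximum requires an argument.

**Proposition 5.1.** *The function $\Phi$ has a unique maximizer $\mathbf u$. It is an interior point with negative definite Hessian, and $\Phi(\mathbf u)\sim L^2$. Moreover, $\Lambda:=\frac12|\mathbf u|\sim L$ and*

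$$w_i:=1-e^{-u_i}=e^{-(A\mathbf u)_i}=\frac{2\Lambda}r\big(1+O(r^{-1/6})\big).$$

*Proof.* Let $\mathbf u$ be any maximizer. Optimizing one coordinate at a time gives $1-e^{-u_i}=e^{-(A\mathbf u)_i}$. The constant vector with entries $2L/r$ shows that $\Phi(\mathbf u)\ge(1-o(1))L^2$. We will use that $\Phi$ is subadditive on vectors with disjoint supports.

*Step 1: a rough bound.* Put $\varepsilon:=L^{-1/2}$. If $u_i>\varepsilon$, then $(A\mathbf u)_i\le\log\frac2\varepsilon$. These vertices therefore induce a subgraph of maximum degree at most $\frac1\varepsilon\log\frac2\varepsilon$. Since $\alpha=O(L)$, there are $o(L^2)$ of them. Deleting their entries lowers $\Phi$ by at most $o(L^2)$.

Let $\mathbf v\in[0,\varepsilon]^V$ have mass $U=|\mathbf v|>0$, and let $h\le L$ be the entropy of the probability vector $\mathbf v/U$. The vector $\mathbf v$ is a convex combination of vectors $\varepsilon\mathbf 1_Y$ with $|Y|\le\lceil U/\varepsilon\rceil$. So (G3) gives $Q(\mathbf v)=\frac{U^2}4+o(U^2+L^2)$. Since $\varphi(x)\le x(2-\log x)$ for $x\leq1$,

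$$\Phi(\mathbf v)\le h^2-\Big(\frac U2-h\Big)^2+o(U^2+L^2).\tag{5.1}$$

Applied to the entries of $\mathbf u$ that are at most $\varepsilon$, this gives $h\sim L$ and $U\sim2L$.

If the entries of this vector exceeding $r^{\delta-1}$ carry a fraction $p$ of its mass, then $h\le L-p(\delta L-\log U)+\log2$. We can therefore choose $\delta=o(1)$ such that the entries of $\mathbf u$ not exceeding $r^{\delta-1}$ form a vector $\mathbf v'$ of mass $(2+o(1))L$.

*Step 2: exceptional vertices.* Let $Z:=\{i:(A\mathbf u)_i<0.9L\}$. On $Z$, the entries of $(A-\frac12\mathbf J)\mathbf v'$ are below $-0.09L$. Since $\|\mathbf v'\|_2^2\le3Lr^{\delta-1}$, (G1) gives $|Z|\le r^\delta$. By Step 1, now with $h\le\delta L$,

$$\Phi(\mathbf u|_Z)\le\min\Big(\frac{\pi^2}6|Z|,\ o(L^2)\Big).\tag{5.2}$$

Now take $\mathbf v:=\mathbf u|_{V\setminus Z}$, with mass $U$ and entropy $h$. Its entries are at most $2r^{-0.9}$, and $U\sim2L$. By (G1) and $\varphi(x)=x(1-\log x)+O(x^2)$,

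$$\Phi(\mathbf v)=U(h+1-\log U)-\tfrac{U^2}4+O(Lr^{-0.4}).$$

The constant vector of mass $U$ satisfies the same formula with $h=L$. As $\mathbf u$ is a maximizer,

$$U(L-h)\le\Phi(\mathbf u|_Z)+O(Lr^{-0.4}).\tag{5.3}$$

Suppose that $Z\neq\emptyset$, and choose $s:=\min(|Z|,\lfloor L/2\rfloor)$ of its vertices. A vertex drawn from the distribution $\mathbf v/U$ is adjacent to each of them with probability at most $0.46$. Subadditivity of entropy and (G2) give

$$h\le s\,h_2(0.46)+\log(2^{-s}r)+o(1),$$

where $h_2$ is the binary entropy function. Thus $U(L-h)\gg Ls$, contradicting (5.2) and (5.3). So $Z=\emptyset$.

*Step 3: conclusion.* Every maximizer now lies in $(0,2r^{-0.9}]^V$. There the Hessian $-\operatorname{diag}\big((e^{u_i}-1)^{-1}\big)-A$ is negative definite by (G1), which gives uniqueness. By (5.1), $\Phi(\mathbf u)\sim L^2$.

By (5.3), $L-h=O(r^{-0.4})$. Pinsker's inequality puts $\mathbf u/U$ within $O(r^{-0.2})$ of the uniform distribution in the $\ell^1$-norm. With (G2), this gives $(A\mathbf u)_i=\Lambda+O(Lr^{-0.2})$ for all $i$. The formula for $w_i$ follows, since $\sum_iw_i=2\Lambda(1+O(r^{-0.9}))$. ∎

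### 5.2. The asymptotic expansion

Put $D:=\operatorname{diag}\big(\frac{w_i}{1-w_i}\big)$ and $\Pi:=-A(1+DA)^{-1}$. A *diagram* is a connected multigraph $G$, with loops allowed, in which each vertex $x$ has a label $g_x\in\mathbb N_0$, and has degree $d_x\ge3$ if $g_x=0$. Its *order* is $|E(G)|-|V(G)|+\sum_xg_x$. There are finitely many diagrams of each order. Automorphisms act on half-edges, and $B_g$ denotes the Bernoulli numbers. Similar expansions are used in [DG].

**Lemma 5.2.** *As $t\to0^+$, we have $\log H_\Gamma(e^{-t})\sim\frac{\Phi(\mathbf u)}t+\sum_{j\ge0}c_jt^j$, where for $j\ge1$*

$$c_j=\sum_{G\text{ of order }j}\frac1{|\mathrm{Aut}\,G|}\sum_{\iota:V(G)\to V}\ \prod_{x}\frac{B_{g_x}}{g_x!}\mathrm{Li}_{2-g_x-d_x}(w_{\iota(x)})\prod_{xy\in E(G)}\Pi_{\iota(x)\iota(y)}.\tag{5.4}$$

*Proof.* Here $\Gamma$ is fixed and $q=e^{-t}$. Let $n_i$ be independent random variables, with $\mathbb P(n_i=j)$ proportional to $(qw_i)^j/(q)_j$. Put $\mathbf z:=\sqrt t\,(\mathbf n-\mathbf u/t)$. Completing the square gives

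$$H_\Gamma(q)=e^{Q(\mathbf u)/t}\prod_i\frac1{(qw_i)_\infty}\cdot\mathbb E\,e^{-Q(\mathbf z)}.$$

The $d$-th cumulant of $n_i$ is

$$\sum_{j\ge1}\frac{j^{d-1}w_i^j}{e^{jt}-1}\sim\sum_{g\ge0}\frac{B_g}{g!}t^{g-1}\mathrm{Li}_{2-g-d}(w_i),$$

and for $d=0$ this expression equals $-\log(qw_i)_\infty$. So $\mathbf z$ is asymptotically Gaussian with covariance $D$. The characteristic function of $z_i$ is bounded by $e^{-c\vartheta^2}$ for $|\vartheta|\le\pi/\sqrt t$, with $c>0$. Fourier inversion therefore gives a local Edgeworth expansion to every order.

By (2.3) and Proposition 5.1, the terms with $\|\mathbf z\|^2>K|\log t|$ are negligible to any prescribed order in $t$ if $K$ is large. For the other terms we insert an Edgeworth expansion of sufficiently high order and pass to an integral by Poisson summation. This integral converges, because $D^{-1}+A$ is minus the Hessian of $\Phi$ at $\mathbf u$.

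The convolution of $e^{-Q}$ with the Gaussian of covariance $D$ is $\det(1+DA)^{-1/2}e^{\mathbf x^T\Pi\mathbf x/2}$. We conclude that $H_\Gamma(q)$ has the expansion

$$\frac{e^{\Phi(\mathbf u)/t}}{\sqrt{\det(1+DA)}}\ \exp\Big(\sum_i\sum_{g\ge1\text{ or }d\ge3}\frac{B_g}{g!\,d!}\,t^{g-1+\frac d2}\,\mathrm{Li}_{2-g-d}(w_i)\,\partial_i^d\Big)e^{\mathbf x^T\Pi\mathbf x/2}\Big|_{\mathbf x=0}.$$

Here we used $\Phi(\mathbf u)=Q(\mathbf u)+\sum_i\mathrm{Li}_2(w_i)$. Wick's formula and the exponential formula give (5.4). ∎

### 5.3. Proof of Theorem 1.1

*Step 1: removing the dependence on $\Gamma$.* By (G1) and Proposition 5.1,

$$D^{1/2}AD^{1/2}=\tfrac\Lambda r\mathbf J+O(r^{-1/7})$$

in operator norm. Insert this into $\Pi=-A+AD^{1/2}(1+D^{1/2}AD^{1/2})^{-1}D^{1/2}A$, and use (G2) for degrees and codegrees. This gives

$$\Pi_{ij}=\gamma-A_{ij}+\tfrac\Lambda2\delta_{ij}+O(r^{-1/8}),\qquad\gamma:=\frac\Lambda{2(1+\Lambda)}.$$

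Each polylogarithm in (5.4) is $\frac{2\Lambda}r(1+O(r^{-1/6}))$. The maps $\iota$ that are not injective contribute $L^{O(1)}/r$.

Let $\epsilon$ be uniformly distributed on $\{0,1\}$. Then $(\gamma-A_{ij})^\mu$ equals $\mathbb E(\gamma-\epsilon)^\mu$ plus a bounded constant times $A_{ij}-\frac12$. By (G1), every term containing a factor $A_{ij}-\frac12$ contributes $L^{O(1)}/\sqrt r$: fix all other indices and sum over $i$ and $j$. Thus $c_2=\psi(\Lambda)+o(1)$, where

$$\psi(\Lambda):=\sum_{G\text{ of order }2}\frac{(\gamma+\frac\Lambda2)^{\#\text{loops}}}{|\mathrm{Aut}\,G|}\prod_x\frac{2\Lambda B_{g_x}}{g_x!}\prod_{\{x,y\}}\mathbb E(\gamma-\epsilon)^{\mu_{xy}}.$$

Here $\mu_{xy}$ is the number of edges between the distinct vertices $x$ and $y$. The function $\psi$ is rational and independent of $\Gamma$.

*Step 2: a generating function for $\psi$.* Consider the formal power series in $y$

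$$\mathcal Z:=\sum_{n\ge0}\frac{x^n}{n!}\Big(\frac{1+e^{-t}}2\Big)^{\binom n2},\qquad x:=\frac y{e^t-1}.$$

We claim that $\psi(\Lambda)$ is the coefficient of $t^2$ in $\log\mathcal Z$ after substituting $y=2\Lambda e^\Lambda$.

Since $\frac{1+e^{-t}}2=\mathbb Ee^{-\epsilon t}$, the series $\log\mathcal Z$ is a sum over connected loopless multigraphs with labels $g_x$, each divided by its number of automorphisms. A vertex has weight $yt^{g-1}B_g/g!$, and $\mu$ parallel edges have weight $t^\mu\,\mathbb E(-\epsilon)^\mu$.

Following Wright [Wr], repeatedly remove leaves with label $0$, and then suppress vertices of degree two with label $0$. This preserves the order, and turns every graph of order two into a diagram. Undoing these operations has three effects.

- Attaching rooted trees replaces $y$ by the solution $Y$ of $Y=ye^{-Y/2}$, which is $2\Lambda$.
- The proper subdivisions of an edge contribute $\sum_{j\ge1}(-\frac12)^{j+1}(2\Lambda)^j=\gamma$.
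- A loop must be subdivided. One subdivision creates a double edge, of total weight $\Lambda$ instead of $\frac\Lambda2$. So a loop contributes $\gamma+\frac\Lambda2$.

This proves the claim.

*Step 3: the growth of $\psi$.* Define $s$ by $e^{-s}=\frac{1+e^{-t}}2$. Expand $\log\mathcal Z$ again, now without labels, with vertex weight $x$ and edge weight $-s$. The same reduction gives

$$\log\mathcal Z=\frac1s\Big(z+\frac{z^2}2\Big)+\frac{z-\log(1+z)}2+\sum_{j\ge1}s^j\Psi_j(z),\qquad ze^z=xs.$$

The first two terms count trees and unicyclic graphs. Each $\Psi_j$ is a finite sum over connected multigraphs, with weights $z$ for a vertex, $-\frac1{1+z}$ for an edge between distinct vertices, and $\frac z{1+z}$ for a loop. Each of these graphs has a spanning tree, so $\Psi_j$ is rational and $O(z)$ as $z\to\infty$.

We have $xs=\Lambda e^{\Lambda+\rho(t)}$ with $\rho\in t\,\mathbb Q[[t]]$. Passing from $\Lambda$ to $z$ therefore amounts to applying $e^{\rho\partial}$, where $\partial:=\frac\Lambda{1+\Lambda}\frac d{d\Lambda}$. Now

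$$\partial\Big(\Lambda+\frac{\Lambda^2}2\Big)=\Lambda,\qquad\partial\big(\Lambda-\log(1+\Lambda)\big)=\frac{\Lambda^2}{(1+\Lambda)^2},$$

and $\partial$ preserves the rational functions that are $O(\Lambda)$. Hence $\psi(\Lambda)$ equals $\frac{\Lambda^2}2$ times the coefficient of $t^2$ in $\frac1s$, up to $O(\Lambda)$. Finally,

$$s=\frac t2-\frac{t^2}8+\frac{t^4}{192}+O(t^6),\qquad\frac1s=\frac2t+\frac12+\frac t8+\frac{t^2}{96}+O(t^3).$$

So $\psi(\Lambda)=\frac{\Lambda^2}{192}+O(\Lambda)$. Since $\Lambda\sim L$, we get $c_2\sim\frac{L^2}{192}$. In particular $c_2\neq0$ for large $r$, which is incompatible with (2.4). ∎

## 6. Conclusion and open questions

Our results suggest that no simple graph with an edge has a modular series. The expansion at $q=1$ cannot prove this by itself. For the triangle, $(q)_\infty H_\Gamma$ is a mock theta function [BJM, Section 8.1], and its failure to be modular is exponentially small compared with the main term. Two further questions arise.

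1. Can the exceptional case in Theorem 1.3 be excluded? It would suffice to prove that $C(\Gamma)\ne(2\pi)^k$ for every forest with $k\ge1$.
2. What replaces Proposition 4.1 for bipartite graphs with cycles?
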